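\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\SL}[1]{\mathrm{SL}_{#1}}
\newcommand{\li}[1]{{{}^{#1}\Sigma}}
\newcommand{\ri}[1]{\Sigma^{#1}}
\newcommand{\blw}{\mathrm{W}}
\newcommand{\Hk}{{\mathcal H}^k}
\newcommand{\op}{{\mathcal R}}
\DeclareMathOperator*{\avg}{avg}

\title{The continuum Kakeya-Brascamp-Lieb inequality and polynomials in isotropic position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Gressman's continuum Kakeya-Brascamp-Lieb inequality \cite{gressman2021}. Earlier proofs rest on Guth's visibility lemma \cite{guth2010} and hence on algebraic topology. Here the required visibility bound comes from a basis of polynomials in radial isotropic position, which is found by minimizing a function on the special linear group. Apart from standard real analysis and linear algebra, the only input is B\'ezout's inequality. The general $L^p$-improving theorem of \cite{gressman2021} and its application to model quadratic submanifolds are then obtained without invariant theory.
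\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and main results}

Averaging over a curved family of submanifolds improves integrability, and sharp forms of this principle are hardest to reach in intermediate dimensions. Gressman \cite{gressman2021} showed that in this regime the inflation maps of Christ's method \cite{christ1998} can be replaced by a continuum Kakeya-Brascamp-Lieb inequality. That inequality has a long chain of prerequisites. It is a limit of the discrete inequality of Zhang \cite{zhang2018} and Zorin-Kranich \cite{zk2020}, which depends in turn on the visibility lemma that Guth \cite{guth2010} devised for the endpoint multilinear Kakeya conjecture of Bennett, Carbery, and Tao \cite{bct2006}. The purpose of this paper is to prove it directly.

Fix integers $n > k \geq 1$ and $m \geq 1$, and set $p := \frac{n}{m(n-k)}$. For $(n-k) \times n$ matrices $\pi_1,\ldots,\pi_m$, the Brascamp-Lieb weight $\blw(\{\pi_j\}_{j=1}^m)$ is the best constant in the inequality
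\begin{equation}
\blw(\{\pi_j\}_{j=1}^m) \int_{\R^n} \prod_{j=1}^m h_j(\pi_j x)^p \, dx \leq \prod_{j=1}^m \left( \int_{\R^{n-k}} h_j \right)^p, \label{weight}
\end{equation}
where the $h_j \geq 0$ are measurable. For any $(n-k) \times n$ matrix $\pi$, write
\[ J(\pi) := \det (\pi \pi^T)^{1/2}. \]

Let $\rho$ be a smooth map from an open set $\Omega \subset \R^n \times \R^n$ into $\R^{n-k}$ whose Jacobian matrices $D_x \rho$ and $D_y \rho$ have rank $n-k$ wherever $\rho = 0$. Its zero set $\Sigma$ is called an incidence relation with defining function $\rho$. The slices $\li{x} := \{ y : (x,y) \in \Sigma \}$ and $\ri{y} := \{ x : (x,y) \in \Sigma\}$ are $k$-dimensional submanifolds, and $\li{x}$ carries the measure
\[ d\sigma(y) := \frac{d \Hk(y)}{J(D_y \rho(x,y))}. \]
One says that $\Sigma$ is left-algebraic of degree $d$ if every $\ri{y}$ lies in a $k$-dimensional algebraic variety, possibly reducible, of degree at most $d$. As usual, the degree of a real variety is that of its Zariski closure in $\C^n$.

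The main result is Theorem 1 of \cite{gressman2021}, with an explicit dependence on $d$.
\begin{theorem} \label{kakeyathm}
Let $\Sigma$ be left-algebraic of degree $d$. All nonnegative Lebesgue integrable functions $f_1,\ldots,f_m$ on $\R^n$ satisfy
\begin{equation}
\begin{split}
\int_{\R^n} \Bigg[ \int_{(\li{x})^m} \left[ \blw(\{D_x \rho(x,y_j)\}_{j=1}^m) \right]^{\frac{1}{p}} & \prod_{j=1}^m f_j(y_j) \, d\sigma(y_1) \cdots d\sigma(y_m) \Bigg]^p dx \\
& \leq C_n \, d^{\frac{n}{n-k}} \prod_{j=1}^m \left( \int f_j \right)^p,
\end{split} \label{kakeya}
\end{equation}
where $C_n$ depends only on $n$.
\end{theorem}

The same argument gives Theorems 2 and 3 of \cite{gressman2021}, which concern the Radon-like operator $Tf(x) := \int_{\li{x}} f \, d\sigma$.
\begin{theorem} \label{radonthm}
Let $\Sigma$ be left-algebraic of degree $d$, and let $s \geq 0$ and $\kappa > 0$. Assume that for every $x$ and every nonempty Borel set $F \subset \li{x}$,
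\begin{equation}
\sup_{y_1,\ldots,y_m \in F} \left[ \blw(\{D_x \rho(x,y_j)\}_{j=1}^m) \right]^{\frac{1}{p}} \geq \kappa \, \sigma(F)^s. \label{nonconc}
\end{equation}
Then, with $q := \frac{n(m+s)}{(n-k)m}$, every Borel set $E \subset \R^n$ satisfies
\[ \| T \chi_E \|_{L^q(\R^n)} \leq C_{n,m,s} \left( \kappa^{-\frac{1}{m}} \, d \, |E| \right)^{\frac{m}{m+s}}. \]
\end{theorem}

\begin{theorem} \label{modelthm}
Let $k < n \leq 2k$, and let $\lambda_1,\ldots,\lambda_k \in \R^{n-k}$ be vectors of which any $n-k$ cyclically consecutive ones are linearly independent. Writing $x = (x',x'') \in \R^k \times \R^{n-k}$, the operator
\begin{equation}
Tf(x) := \int_{\R^k} f \Big( x' + t, \ x'' + \frac{1}{2} \sum_{i=1}^k t_i^2 \lambda_i \Big) dt \label{model}
\end{equation}
is bounded from $L^{\frac{2n-k}{n}}(\R^n)$ to $L^{\frac{2n-k}{n-k}}(\R^n)$.
\end{theorem}
In \cite{gressman2021} this last bound is proved for characteristic functions. Strong type bounds of this kind appear in Gressman's later work \cite{testing,local}.

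The closest earlier argument is that of \cite{testing}. For polynomial defining functions, it bypasses the discrete inequality by proving a continuous visibility lemma, and the overall plan below is the same. That lemma is still deduced from Guth's, however. Even in the simplified form due to Carbery and Valdimarsson \cite{cv2013} (see also \cite{zk2020}), the proof of Guth's lemma needs the Borsuk-Ulam theorem, a mollification on the sphere of polynomials, a colored net in the space of ellipsoids, and an isoperimetric bisection argument.

Very recently, He and Jian \cite{hj2026} and, independently, Brazitikos and Carbery \cite{bc2026} proved endpoint Kakeya-Brascamp-Lieb inequalities by optimal transport. Their method needs no topology and applies to $C^2$ fibers. The resulting curved estimates do not contain Theorem \ref{kakeyathm}: they are local, they depend on $C^2$ bounds, and they involve the square of the Brascamp-Lieb constant. As reported in \cite{hj2026}, an example in \cite{bc2026} shows that the square cannot be removed in that generality.

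The new step in this paper is the proof of the visibility bound, Lemma \ref{vislemma}. Given a probability density, one chooses a basis $\Phi = (\Phi_1,\ldots,\Phi_N)$ of the polynomials of degree at most $D$ so that the unit vector $u := \Phi / |\Phi|$ is isotropically distributed. Then $u(w)$ can be close to a given $u(z)$ only with probability $O(1/N)$. The set of displacements $v$ over which $u$ changes little must therefore have small volume, and this is what large visibility means. A single choice of $\Phi$ works for all points and all shapes of that set, so nothing needs to be discretized and no limit in $D$ is taken.

The other ideas are borrowed, although they are proved here. The scheme of duality, visibility, and B\'ezout's theorem is Guth's, and was adapted to varieties by Bourgain and Guth \cite{bg2011} and Zhang \cite{zhang2018}. Visibility is phrased in terms of random polynomials in \cite{zk2020}. Radial isotropic position goes back to Tyler \cite{tyler1987}, Bourguignon, Li, and Yau \cite{bly1994}, Barthe \cite{barthe1998}, and Forster \cite{forster2002}; for spaces of polynomials it is a real form of Donaldson's $\nu$-balanced metrics \cite{donaldson2009}. Its role here, which is to spread the dimension $N$ over space in prescribed proportions, resembles that of the handicaps of Tidor, Yu, and Zhao \cite{tyz2022}.

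\subsection{Organization and notation}

Section \ref{vissec} proves the visibility bound, and Section \ref{kakeyasec} deduces Theorem \ref{kakeyathm} from it. Sections \ref{radonsec} and \ref{modelsec} prove Theorems \ref{radonthm} and \ref{modelthm}. Section \ref{appendix} is an appendix on routine points of measure theory.

The notation $A \lesssim B$ means that $A \leq CB$ with $C$ depending only on $n$, unless other parameters are named. Vectors carry the Euclidean norm $|\cdot|$, and $B(x,r)$ is a closed Euclidean ball. The symbols $\partial_v$, $\avg$, and $\E$ denote the derivative $v \cdot \nabla$, a Lebesgue average, and an expectation. Finally, $[v_1,\ldots,v_k;\pi]$ is the determinant of the $n \times n$ matrix whose rows are $v_1,\ldots,v_k$ followed by the $n-k$ rows of $\pi$.

\section{Visibility and isotropic position}
\label{vissec}

An \emph{angle field} is a vector field on $\R^n$ of the form
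\[ \frac{1}{D} \nabla \arctan \frac{P}{Q}, \]
where $D$ is any positive integer and $P,Q$ are real polynomials of degree at most $D$. It is taken to be zero where $Q = 0$. A random angle field is a jointly measurable family of such fields indexed by a probability space. This section establishes the following substitute for Guth's lemma.

\begin{lemma} \label{vislemma}
Let $g \geq 0$ be continuous and compactly supported on $\R^n$, with $\int g = 1$. There is a random angle field $\eta$ such that, for every $x \in \R^n$, the function $v \mapsto \E |\eta(x) \cdot v|$ is a norm whose unit ball $K_x$ satisfies
\[ g(x) \, |K_x| \lesssim 1. \]
\end{lemma}

\subsection{Choosing a basis of polynomials}

\begin{proposition} \label{isoprop}
Let $\mu$ be an absolutely continuous probability measure on $\R^n$, let $D \geq 1$, and set $N := \binom{D+n}{n}$. There is a polynomial map $\Phi : \R^n \rightarrow \R^N \setminus \{0\}$ of degree at most $D$ such that $u := \Phi/|\Phi|$ satisfies
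\begin{equation}
\int (e \cdot u(w))^2 \, d\mu(w) = \frac{1}{N} \quad \text{for every unit vector } e \in \R^N. \label{iso}
\end{equation}
\end{proposition}
\begin{proof}
Let $\Phi_0$ be the vector of all monomials of degree at most $D$. One of them is the constant $1$, so $u_0 := \Phi_0/|\Phi_0|$ is defined everywhere. Consider the smooth function
\[ \Psi(H) := \int \log |H u_0| \, d\mu, \qquad H \in \SL{N}. \]
Suppose that $\Psi$ has a minimum at $H$, and take $\Phi := H \Phi_0$. For any traceless matrix $Z$, differentiating $\Psi(\exp(tZ) H)$ at $t=0$ gives $\int u \cdot Zu \, d\mu = 0$. The choice $Z := e e^T - N^{-1} I$ yields \eqref{iso}.

To see that a minimum exists, note first that for some $\epsilon \in (0,1)$,
\begin{equation}
\mu ( \{ |e \cdot u_0| \leq \epsilon \} ) \leq \frac{1}{2N} \quad \text{for every unit vector } e. \label{slab}
\end{equation}
Otherwise a limit $e$ of counterexamples with $\epsilon \rightarrow 0$ would satisfy $\mu(\{ e \cdot \Phi_0 = 0\}) \geq 1/(2N)$, whereas the zero set of a nonzero polynomial is null. Now let $H \in \SL{N}$ have operator norm $\beta \geq 1$. By the singular value decomposition, $|H u_0| \geq \beta^{1-N}$ and $|H u_0| \geq \beta |e \cdot u_0|$ for some unit vector $e$. Using the first bound on the set in \eqref{slab} and the second on its complement gives
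\[ \Psi(H) \geq \log \epsilon + \frac{1}{2} \log \beta. \]
The sublevel sets of $\Psi$ are therefore compact.
\end{proof}

\subsection{Proof of Lemma \ref{vislemma}}

\begin{proof}
Choose $\delta > 0$ so small that $g^*(w) := \max_{B(w,2\delta)} g$ has integral at most $2$, and let $\mu$ be the probability measure with density proportional to $g^*$. For every $x$, this density is at least $g(x)/2$ throughout $B(x,2\delta)$. Let $R$ be the maximum of $2n(1+|x|^2)$ on the support of $g$, fix an integer $D \geq R/\delta$, and take $\Phi$, $u$, and $N$ from Proposition \ref{isoprop}. Define
\[ s_x(v) := \avg_{B(x,2\delta)} |\partial_v u| \quad \text{and} \quad L_x := \{ v \in \R^n : |v| \leq \delta, \ s_x(v) \leq 2^{-n-1} \}. \]

The first step is to bound the volume of $L_x$. For $v \in L_x$,
\[ \avg_{z \in B(x,\delta)} |u(z+v) - u(z)| \leq \int_0^1 \avg_{z \in B(x,\delta)} |\partial_v u(z+tv)| \, dt \leq 2^n s_x(v) \leq \frac{1}{2}. \]
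Since $|u|=1$, the average of $u(z) \cdot u(z+v)$ over $z \in B(x,\delta)$ is at least $1/2$, so the average of its square is at least $1/4$. Integrate over $v \in L_x$, substitute $w = z+v \in B(x,2\delta)$, and apply \eqref{iso} with $e = u(z)$:
\begin{equation}
\frac{g(x)}{2} \cdot \frac{|L_x|}{4} \leq \avg_{z \in B(x,\delta)} \int (u(z) \cdot u(w))^2 \, d\mu(w) = \frac{1}{N}. \label{volume}
\end{equation}

The second step is to realize $s_x$ by angle fields, using a Gaussian computation of the type found in \cite{ek1995}. Let $\xi,\zeta$ be independent standard Gaussian vectors in $\R^N$, and set $P := \xi \cdot \Phi$ and $Q := \zeta \cdot \Phi$. Then $P/Q = a/b$ with $a := \xi \cdot u$ and $b := \zeta \cdot u$. At any fixed point, $u$ is orthogonal to $\partial_v u$, so $a$, $b$, $\partial_v a$, $\partial_v b$ are independent centered Gaussians with standard deviations $1$, $1$, $|\partial_v u|$, $|\partial_v u|$. Conditioning on $a$ and $b$ gives
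\begin{equation}
\E \left| \partial_v \arctan \frac{P}{Q} \right| = \E \frac{|b \, \partial_v a - a \, \partial_v b|}{a^2+b^2} = |\partial_v u| \cdot \E |a| \cdot \E \frac{1}{\sqrt{a^2+b^2}} = |\partial_v u|, \label{gauss}
\end{equation}
because the last expectation equals $\int_0^\infty e^{-r^2/2} dr = 1/\E|a|$.

Let $h$ be uniformly distributed in $B(0,2\delta)$, independently of $\xi$ and $\zeta$. With probability $1/2$, let $\eta$ be the angle field $D^{-1} \nabla \arctan (P/Q)(x + h)$. Otherwise let it be one of the $n$ angle fields $\nabla \arctan x_i$, chosen uniformly. (These play the part of the extra hyperplanes in \cite{guth2010}.) By \eqref{gauss},
\[ \E |\eta(x) \cdot v| = \frac{s_x(v)}{2D} + \frac{1}{2n} \sum_{i=1}^n \frac{|v_i|}{1+x_i^2}, \]
which is a norm. If $g(x) > 0$ and $v \in K_x$, then $s_x(v) \leq 2D$ and $|v| \leq R \leq D \delta$. Hence $K_x \subset 2^{n+2} D L_x$, and \eqref{volume} gives $g(x) |K_x| \lesssim D^n/N \leq n!$.
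\end{proof}

\section{The continuum inequality: Proof of Theorem \ref{kakeyathm}}
\label{kakeyasec}

For Borel functions $f \geq 0$ on $\R^n$, define
\[ \op f(x) := \inf_{A \in \SL{n}} \int_{\li{x}} f(y) \, J(D_x \rho(x,y) A) \, d\sigma(y). \]
The use of this infimum follows \cite{testing}. All three theorems are consequences of the next estimate.

\begin{lemma} \label{mainlemma}
If $\Sigma$ is left-algebraic of degree $d$, then $\| \op f \|_{L^{n/(n-k)}(\R^n)} \lesssim d \int f$.
\end{lemma}

The proof compares two bounds for the determinant formed from $k$ independent copies of $\eta$: an upper bound along each $\ri{y}$ and a lower bound at each point.

\subsection{An upper bound along varieties}

The following classical result will be used.
\begin{theorem*}[B\'ezout's inequality; {\cite[Example 12.3.1]{fulton}}]
Let $V \subset \C^n$ be an algebraic set of pure dimension $k$ and degree at most $d$. If $F_1,\ldots,F_k$ are polynomials of degrees at most $D_1,\ldots,D_k$, where each $D_i \geq 1$, then $V \cap \{F_1 = \cdots = F_k = 0\}$ has at most $d D_1 \cdots D_k$ isolated points.
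\end{theorem*}

\begin{proposition} \label{upperprop}
Let $\Gamma \subset \R^n$ be a smooth $k$-dimensional submanifold contained in a $k$-dimensional variety of degree at most $d$. Any angle fields $\eta_1,\ldots,\eta_k$ satisfy
\[ \int_\Gamma \left| \det (\eta_i \cdot \tau_j)_{i,j=1}^k \right| d\Hk \leq 4^k d, \]
where at each point $\tau_1,\ldots,\tau_k$ is an orthonormal basis of the tangent space of $\Gamma$.
\end{proposition}
\begin{proof}
Write $\eta_i = D_i^{-1} \nabla \theta_i$ with $\theta_i := \arctan(P_i/Q_i)$. Let $V \subset \C^n$ be the union of the $k$-dimensional components of the Zariski closure of the variety. The real points of a complex algebraic set of dimension less than $k$ form an $\Hk$-null set, so it may be assumed that $\Gamma$ consists of regular points of $V$. Discarding points where the integrand vanishes, it may also be assumed that no $Q_i$ vanishes on $\Gamma$ and that $\theta := (\theta_1,\ldots,\theta_k) : \Gamma \rightarrow (-2,2)^k$ is a local diffeomorphism.

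If $\theta(x) = t$, then the polynomials $F_i := P_i - (\tan t_i) Q_i$ vanish at $x$, and $\nabla F_i(x)$ is a nonzero multiple of $\nabla \theta_i(x)$. Their differentials are thus independent on $T_x \Gamma$ and on its complexification $T_x V$. It follows that $x$ is an isolated point of $V \cap \{F_1 = \cdots = F_k = 0\}$. By B\'ezout's inequality, each fiber of $\theta$ has at most $d D_1 \cdots D_k$ points. By the area formula, the integral in question equals
\[ \frac{1}{D_1 \cdots D_k} \int_{(-2,2)^k} \# \theta^{-1}(t) \, dt \leq 4^k d. \qedhere \]
\end{proof}

\subsection{A lower bound at a point}

The next proposition is a version of Zhang's wedge product estimate \cite[Theorem 3.1]{zhang2018}. The proof uses Auerbach's device of maximizing a determinant.

\begin{proposition} \label{lowerprop}
Let $\eta$ be a random vector in $\R^n$ such that $\|v\| := \E|\eta \cdot v|$ is a norm, with unit ball $K$. Let $\eta_1,\ldots,\eta_k$ be independent copies of $\eta$. There exists $A \in \SL{n}$ such that every $(n-k) \times n$ matrix $\pi$ satisfies
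\[ J(\pi A) \lesssim |K|^{\frac{k}{n}} \, \E \big| [\eta_1,\ldots,\eta_k;\pi] \big|. \]
\end{proposition}
\begin{proof}
Let $\mathcal Z$ be the set of vectors $\E (\varphi(\eta) \eta)$, where $\varphi : \R^n \rightarrow [-1,1]$ is Borel. This set is bounded and symmetric. Taking $\varphi(\eta)$ to be the sign of $\eta \cdot v$ shows that $\|v\| = \max_{\omega \in \mathcal Z} \omega \cdot v$; in particular, $\mathcal Z$ spans $\R^n$. Choose $\omega_1,\ldots,\omega_n \in \mathcal Z$ whose determinant is at least half the supremum of all such determinants. Let $X$ be the matrix whose columns $X_1,\ldots,X_n$ form the dual basis. Replacing $\omega_i$ by $\omega \in \mathcal Z$ multiplies the determinant by $\omega \cdot X_i$, so $\|X_i\| \leq 2$. Thus $K$ contains the convex hull of the points $\pm X_i/2$, and
\[ 0 < \det X \leq n! \, |K|. \]

For $i_1 < \cdots < i_k$, multilinearity and independence give
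\[ \big| [\omega_{i_1},\ldots,\omega_{i_k};\pi] \big| \leq \E \big| [\eta_1,\ldots,\eta_k;\pi] \big|. \]
The product of the left side with $\det X$ is the absolute value of the minor of $\pi X$ that omits columns $i_1,\ldots,i_k$. By the Cauchy-Binet formula, the squares of these minors sum to $J(\pi X)^2$. Hence $A := (\det X)^{-1/n} X$ satisfies
\[ J(\pi A) = (\det X)^{\frac{k}{n}-1} J(\pi X) \lesssim (\det X)^{\frac{k}{n}} \, \E \big| [\eta_1,\ldots,\eta_k;\pi] \big|. \qedhere \]
\end{proof}

\subsection{Deduction of Lemma \ref{mainlemma} and Theorem \ref{kakeyathm}}

Fubini's theorem on $\Sigma$ (see Section \ref{appendix}) states that for Borel $F \geq 0$,
\begin{equation}
\int_{\R^n} \int_{\li{x}} F(x,y) \, d\sigma(y) \, dx = \int_{\R^n} \int_{\ri{y}} F(x,y) \frac{d\Hk(x)}{J(D_x \rho(x,y))} \, dy. \label{fubini}
\end{equation}

\begin{proof}[Proof of Lemma \ref{mainlemma}]
Let $g$ and $\eta$ be as in Lemma \ref{vislemma}, let $\eta_1,\ldots,\eta_k$ be independent copies of $\eta$, and set
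\[ S(x,y) := \E \big| [\eta_1(x),\ldots,\eta_k(x); D_x \rho(x,y)] \big|, \qquad (x,y) \in \Sigma. \]
Compute the determinant in an orthonormal basis whose first $k$ vectors $\tau_1,\ldots,\tau_k$ span $\ker D_x \rho = T_x \ri{y}$. The matrix is then block triangular, so
\[ S = J(D_x \rho) \, \E |\det (\eta_i \cdot \tau_j)|. \]
By \eqref{fubini} and Proposition \ref{upperprop},
\[ \int_{\R^n} \int_{\li{x}} f(y) S(x,y) \, d\sigma(y) \, dx \leq 4^k d \int f. \]
On the other hand, Proposition \ref{lowerprop} and Lemma \ref{vislemma} provide for each $x$ a matrix $A \in \SL{n}$ with $g(x)^{k/n} J(D_x \rho(x,y) A) \lesssim S(x,y)$ for all $y \in \li{x}$. Therefore
\[ \int_{\R^n} g(x)^{\frac{k}{n}} \, \op f(x) \, dx \lesssim d \int f. \]
Here $g^{k/n}$ is an arbitrary nonnegative, continuous, compactly supported function of norm one in $L^{n/k}(\R^n)$, so the lemma follows by duality.
\end{proof}

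\begin{proof}[Proof of Theorem \ref{kakeyathm}]
Given $A \in \SL{n}$, test \eqref{weight} on the characteristic functions $h_j$ of the ellipsoids $\pi_j A B(0,1)$, whose volumes are a constant times $J(\pi_j A)$. The integrand on the left equals $1$ on $A B(0,1)$. Since $mp = n/(n-k)$, this gives
\begin{equation}
\blw(\{\pi_j\}_{j=1}^m) \lesssim \prod_{j=1}^m J(\pi_j A)^p \quad \text{for all } A \in \SL{n}. \label{test}
\end{equation}

By \eqref{fubini}, a Lebesgue null set meets almost every $\li{x}$ in a $\sigma$-null set. It may therefore be assumed that each $f_j$ is Borel with nonzero integral and, by homogeneity, that $\int f_j = 1$. Let $f := (f_1 + \cdots + f_m)/m$. By \eqref{test} and the inequality of arithmetic and geometric means, the outer integrand in \eqref{kakeya} is at most a constant times
\[ \inf_{A \in \SL{n}} \prod_{j=1}^m \left( \int_{\li{x}} f_j(y) J(D_x \rho(x,y) A) \, d\sigma(y) \right)^p \leq (\op f(x))^{\frac{n}{n-k}}. \]
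Lemma \ref{mainlemma} completes the proof.
\end{proof}

\section{General $L^p$-improving estimates: Proof of Theorem \ref{radonthm}}
\label{radonsec}

Because \eqref{test} separates the variables $y_1,\ldots,y_m$, hypothesis \eqref{nonconc} can be applied directly to a sublevel set. No further information about $\blw$ is needed.

\begin{proof}[Proof of Theorem \ref{radonthm}]
Constants here may depend on $n$, $m$, and $s$. Fix $x$ and $A \in \SL{n}$, and write $J(y) := J(D_x \rho(x,y) A)$. Let $F \subset E \cap \li{x}$ be a Borel set with $0 < \sigma(F) < \infty$, and let $\alpha$ be the mean of $J$ over $F$ with respect to $\sigma$. By Chebyshev's inequality, $F' := \{ y \in F : J(y) \leq 2 \alpha\}$ has measure at least $\sigma(F)/2$. Applying \eqref{nonconc} and \eqref{test} to $F'$ gives $\kappa \, \sigma(F)^s \lesssim \alpha^m$, so
\[ \kappa^{\frac{1}{m}} \sigma(F)^{\frac{m+s}{m}} \lesssim \alpha \, \sigma(F) \leq \int_{E \cap \li{x}} J \, d\sigma. \]
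Take the supremum over $F$ and the infimum over $A$. Since $\li{x}$ is a countable union of sets of finite measure, the result is
\[ \kappa^{\frac{1}{m}} (T\chi_E(x))^{\frac{m+s}{m}} \lesssim \op \chi_E(x). \]
Now take $L^{n/(n-k)}$ norms and apply Lemma \ref{mainlemma}.
\end{proof}

\section{Model quadratic submanifolds: Proof of Theorem \ref{modelthm}}
\label{modelsec}

This section verifies the testing condition of \cite{testing} for the operator \eqref{model} by comparing its integrand with the Jacobian of a Gauss map. Set $c := n-k$ and
\[ \Theta(a,b) := \sum_{i=1}^k a_i b_i \lambda_i \in \R^c, \qquad a,b \in \R^k. \]
This is the curvature form which is studied in general in \cite{local}. Let $\Delta > 0$ be the product of the $k$ numbers $|\det(\lambda_{j+1},\ldots,\lambda_{j+c})|$, with indices taken modulo $k$.

\begin{proposition} \label{curvprop}
Let $Y$ and $U$ be $k \times k$ matrices with columns $Y_i$ and $U_i$, and let $H$ be a $c \times c$ matrix. Then $\Lambda := ( \sum_{i,l} |H \Theta(Y_i,U_l)|^2 )^{1/2}$ satisfies
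\[ \Lambda^{ck} \geq \Delta \, |\det H|^k \, |\det Y|^c \, |\det U|^c. \]
\end{proposition}
\begin{proof}
Neither side changes when $Y$ or $U$ is multiplied on the right by an orthogonal matrix. One may thus take $Y$ upper triangular and $U$ lower triangular, so that $\Theta(Y_i,U_i) = Y_{ii} U_{ii} \lambda_i$. By Hadamard's inequality,
\[ \Lambda^c \geq |\det H| \, |\det(\lambda_{j+1},\ldots,\lambda_{j+c})| \prod_{i=j+1}^{j+c} |Y_{ii} U_{ii}|. \]
Multiply over $j = 1,\ldots,k$; each index $i$ occurs $c$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modelthm}]
Constants here may depend on $n$ and $\Delta$. Take $\rho(x,y) := x'' - y'' + \frac{1}{2} \Theta(t,t)$ with $t := y'-x'$. This relation is left-algebraic of degree $2^c$. If $\Theta_t$ is the matrix of $\Theta(t,\cdot)$, then $D_x \rho = -D_y \rho = ( -\Theta_t \ \ I_c )$. The identity $\det(I_k + \Theta_t^T \Theta_t) = \det (I_c + \Theta_t \Theta_t^T)$ shows that $d\sigma = dt$. Fix $A \in \SL{n}$ and set $M(t) := ( -\Theta_t \ \ I_c ) A$. It suffices to prove, uniformly in $A$, that
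\begin{equation}
\int_{\R^k} J(M(t))^{-\frac{n}{c}} \, dt \lesssim 1. \label{testing}
\end{equation}
Indeed, with $r := (n+c)/n$, H\"older's inequality then gives $|Tf|^r \lesssim \op(|f|^r)$, and Lemma \ref{mainlemma} yields $\|Tf\|_{rn/c} \lesssim \|f\|_r$, as claimed.

Let $\Pi(t) := I - M^T (MM^T)^{-1} M$ be the orthogonal projection onto $\ker M(t)$. Let $G(t)$ be the Gram matrix of $\partial_1 \Pi,\ldots,\partial_k \Pi$ in the Hilbert-Schmidt inner product. Each entry of $\Pi$ lies in $[-1,1]$ and is a quotient of polynomials of degree at most $2c$ with nonvanishing denominator. Its gradient is therefore an angle field times a scalar function bounded by $4c$. By the Cauchy-Binet formula and Proposition \ref{upperprop} with $\Gamma = \R^k \times \{0\}$,
\begin{equation}
\int_{\R^k} (\det G)^{\frac{1}{2}} \, dt \lesssim 1. \label{gaussmap}
\end{equation}

Now fix $t$ and an orthonormal basis $w_1,\ldots,w_k$ of $\ker M$. Let $U_l$ consist of the first $k$ coordinates of $A w_l$, and let $H := (MM^T)^{-1/2}$, so that $HM$ has orthonormal rows. In the identity
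\[ \begin{pmatrix} I_k & 0 \\ -\Theta_t & I_c \end{pmatrix} A \begin{pmatrix} w_1 & \cdots & w_k & M^T H \end{pmatrix} = \begin{pmatrix} U & * \\ 0 & H^{-1} \end{pmatrix}, \]
the third factor on the left is orthogonal. Hence $|\det U| = \det H = J(M)^{-1}$. Differentiating $M \Pi = 0$ in a direction $a \in \R^k$ and applying the result to $w_l$ gives $\Theta(a,U_l) = M (\partial_a \Pi) w_l$, so
\[ \sum_{l=1}^k |H \Theta(a,U_l)|^2 \leq \sum_{l=1}^k |(\partial_a \Pi) w_l|^2 \leq a \cdot G a. \]
For $\epsilon > 0$ and $Y := (G + \epsilon I)^{-1/2}$, it follows that $\Lambda^2 \leq k$ in Proposition \ref{curvprop}. That proposition then gives $J(M)^{-n} \lesssim \det(G + \epsilon I)^{c/2}$. Letting $\epsilon \rightarrow 0$ and using \eqref{gaussmap} proves \eqref{testing}.
\end{proof}

\section{Appendix}
\label{appendix}

This appendix justifies \eqref{fubini} and the measurability of $\blw$ and $\op f$.

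For \eqref{fubini}, first let $F$ be continuous and compactly supported in the open subset of $\Omega$ where $D_x \rho$ and $D_y \rho$ have full rank. By the coarea formula in $y$, the pushforward of $F \, dx \, dy$ under $\rho$ has density
\[ t \mapsto \int_{\R^n} \int_{\{y : \rho(x,y) = t\}} F(x,y) \frac{d\Hk(y)}{J(D_y \rho(x,y))} \, dx, \]
which is continuous by the implicit function theorem. The same holds with the roles of $x$ and $y$ exchanged. Two continuous densities of one measure agree at $t = 0$, which is \eqref{fubini} for this $F$. The two sides of \eqref{fubini} thus define the same Radon measure on $\Sigma$, and the identity extends to all Borel $F \geq 0$.

In \eqref{weight} it is enough to use lower semicontinuous $h_j$, since a nonnegative integrable function has such majorants with nearly the same integral. For these $h_j$, the integral on the left is lower semicontinuous in $\{\pi_j\}_{j=1}^m$ by Fatou's lemma. Hence $\blw$ is an infimum of upper semicontinuous functions and is Borel.

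Finally, $J(\pi A') \leq \|A^{-1} A'\|^{n-k} J(\pi A)$ for every $\pi$, where $\|\cdot\|$ is the operator norm. The infimum defining $\op f$ may therefore be restricted to a countable dense subset of $\SL{n}$, so $\op f$ is measurable.

\end{document}
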